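\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calQ}{{\mathcal Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}

\title[Totally geodesic subvarieties and conormal differentials]
{Totally geodesic subvarieties with at most two zeros and conormal differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Benirschke's classification of totally geodesic orbit
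closures of rank at least two in strata with at most two zeros. An application
of Fatou's lemma replaces the classification of orbit closures in genus zero.
The proof recovers his rank bounds, and it shows that one locus of double
covers must be added to the original list.
\end{abstract}

\maketitle

\section{Introduction}

Write $\calM_{g,n}$ for the moduli space of $n$-pointed curves of genus $g$.
A subvariety $M\subseteq\calM_{g,n}$ is \emph{totally geodesic} if it contains
the Teichm\"uller geodesics tangent to it at its general points. The quadratic
differentials generating these geodesics give rise to a $\GL^+(2,\RR)$-orbit
closure of dimension $2\dim M$ in a stratum $\calQ(\mu)$. Following Benirschke
\cite{Ben}, we state the results in terms of this orbit closure.

The marked points of a differential in $\calQ(\mu)$ are its poles, which are
simple, together with one regular point for each entry $0$ of $\mu$, if there
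are any. As in \cite{Ben}, every nonnegative entry of $\mu$ counts as a zero.
The map $\pi:\calQ(\mu)\to\calM_{g,n}$ forgets the differential.

\begin{definition}
An orbit closure $N\subseteq\calQ(\mu)$ is \emph{totally geodesic of rank $d$}
if $\dim\pi(N)=d$ and $\dim N=2d$.
\end{definition}

The first of the two theorems of \cite{Ben} bounds the rank by the number of
simple zeros. We recover it on the way to the second.

\begin{thm}[{\cite[Thm.~1.2]{Ben}}]\label{thm:bound}
Let $N\subseteq\calQ(\mu)$ be totally geodesic of rank $d\geq2$, and let $m$ be
the number of entries of $\mu$ equal to $1$. Then
\[
d\leq\begin{cases}
m-g+1&\text{if } m\geq 2g-1,\\
\tfrac m2+1&\text{if } m\leq 2g-1.
\end{cases}
\]
Hence $m\geq1$, and $d=m+1$ is possible only if $g=0$ and $d\leq n-3$.
\end{thm}

Principal strata are totally geodesic, as they correspond to $M=\calM_{g,n}$.
Pulling back along suitable branched covers gives further examples, and those
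not obtained in either way are called \emph{primitive}. One locus of covers
matters here. Let $H\subseteq\calQ(-1^6,1^2)$ consist of the differentials in
this stratum of the form
\begin{equation}\label{eq:H}
\frac{(\alpha z^2+\beta)\,dz^2}{(z^2-a_1^2)(z^2-a_2^2)(z^2-a_3^2)},
\end{equation}
with the poles ordered as $a_1,-a_1,a_2,-a_2,a_3,-a_3$. These are the pullbacks
of differentials in $\calQ(-1^5,1)$ under the double cover branched at two of
the poles.

\begin{thm}\label{thm:main}
Up to relabeling the poles, the totally geodesic orbit closures of rank at
least $2$ in strata with at most two zeros are exactly
\[
\calQ(-1^5,1),\quad \calQ(-1^6,1^2),\quad \calQ(-1^2,1^2)
\quad\text{and}\quad H\subset\calQ(-1^6,1^2).
\]
None of them is primitive.
\end{thm}

This is \cite[Thm.~1.4]{Ben} with a necessary correction. The statement in the
arXiv version lists only the three strata and omits $H$; see
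Remark~\ref{rem:H}. The list of ambient strata and the absence of primitive
examples are unaffected. With three zeros there is a primitive example, in
$\calQ(-1^3,1^3)$, and there are others with more zeros \cite{MMW,EMMW}.

The proof in \cite{Ben} reduces to genus zero by means of a linear system. It
then invokes Apisa's classification of orbit closures in genus zero strata
\cite[Thm.~1.5]{Apisa}, Wright's theorem that totally geodesic orbit closures
have no rel \cite[Thm.~1.3]{Wright}, and a Riemann--Hurwitz count. We keep the
linear system and replace these three steps by Lemma~\ref{lem:pole}. A
differential $\eta$ conormal to $M$ makes a family of integrals vanish, and the
lemma observes that a divergence at a single point would have nothing to cancel
against. With at most two zeros this either forces $\eta=0$ or determines
$\eta$ up to scale.

\subsection*{Related work}
Propositions~\ref{prop:linear} and~\ref{prop:moving}, and the deduction of
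Theorem~\ref{thm:bound} from them, are due to Benirschke; we include full
proofs. The injectivity argument in the first goes back to Benirschke and
Serv\'an \cite[Prop.~3.1]{BS}. We finish it with a degree count, where
\cite{Ben} uses invariance of domain and the Riemann extension theorem.

Jia \cite{Jia} recently proved that totally geodesic subvarieties of dimension
at least three are covering constructions. His method is the closest to ours.
From the same orthogonality relation \eqref{eq:orth} he derives, by Fourier
analysis of tempered distributions, an averaging formula along the fibers of
the linear system \cite[\S\S2.3, 3.2]{Jia}. That formula is also valid in
dimension two and could be used in place of our lemma, which gives less
information but needs only positivity. The idea of detecting zeros and poles
through the second-order behavior of the $L^1$-norm is Royden's \cite{Royden}.
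Finally, Apisa and Jia \cite{AJ} classify all totally geodesic subvarieties in
a much longer work. We do not use it, and we have not compared our lemma with
its intermediate steps.

\section{Conormal differentials of totally geodesic orbit closures}

Fix a totally geodesic orbit closure $N\subseteq\calQ(\mu)$ of rank $d\geq2$,
and put $M=\overline{\pi(N)}$. As in \cite{Ben}, we work algebraically: an
orbit closure is an irreducible algebraic subvariety of its stratum
\cite{EMM,Filip}. Smooth points and tangent spaces of $M$ are understood on its
preimage in a finite manifold cover of $\calM_{g,n}$.

For a pointed curve $X$, let $Q(X)$ be the space of quadratic differentials
with at most simple poles at the marked points and no other poles, with the
norm $\|q\|=\int_X|q|$. It is the cotangent space of $\calM_{g,n}$ at $X$. The
Teichm\"uller geodesic generated by $q\neq0$ is tangent to the Beltrami
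differential $\bar q/|q|$, which pairs with $Q(X)$ by integration.

Let $X$ be a general point of $M$. Then $M$ is smooth at $X$, and the fiber
$N_X\subseteq Q(X)$ of $N$ is a locally closed algebraic set of dimension
$2d-d=d$, invariant under $\CC^*$. We write
\[
V=\overline{N_X}\subseteq Q(X),\qquad
C=\{\eta\in Q(X):\eta\text{ annihilates }T_XM\}.
\]
The Zariski and Euclidean closures of $N_X$ agree, and the conormal space $C$
has codimension $d$. The geodesic generated by any $q\in N_X$ stays in $M$, so
\begin{equation}\label{eq:orth}
\int_X\eta\,\frac{\bar q}{|q|}=0\qquad\text{for all }\eta\in C.
\end{equation}
By dominated convergence, \eqref{eq:orth} holds for every nonzero $q\in V$.

\begin{prop}\label{prop:linear}
The cone $V$ is a linear subspace of dimension $d$.
\end{prop}

\begin{proof}
We first show that $V\to Q(X)/C$ is injective. Let $q,q'\in V$ with
$q-q'\in C$. We may assume $q\neq0$ and $\|q'\|\leq\|q\|$. By \eqref{eq:orth},
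\[
\|q\|=\int_X\frac{q'}{q}\,|q|\leq\|q'\|\leq\|q\|.
\]
Equality forces the meromorphic function $q'/q$ to be real and nonnegative.
It is therefore constant, and the constant is $1$.

Let $V_0$ be a $d$-dimensional irreducible component of $V$. By injectivity,
$\PP(V_0)$ misses $\PP(C)$. Projection from $\PP(C)$ is then a finite map
$\PP(V_0)\to\PP^{d-1}$ whose degree is the degree of the projective variety
$\PP(V_0)$ \cite[\S5A]{Mumford}. This map is injective, so $\PP(V_0)$ has degree
one and is linear. Since $V_0$ maps onto $Q(X)/C$, injectivity gives $V=V_0$.
\end{proof}

Thus $V$ defines a linear system on $X$. Its \emph{moving part} is what remains
after the base divisor is removed.

\begin{prop}\label{prop:moving}
The moving part has degree at most $m$. In particular, the ratio of two nonzero
elements of $V$ is a meromorphic function of degree at most $m$.
\end{prop}

\begin{proof}
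A general $q\in V$ lies in $N_X$. By Bertini's theorem, the moving part of its
divisor consists of distinct points, none of which is a base point or a marked
point. Each of them is a simple zero of $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Adding points to a divisor of the moving part gives an effective divisor $D$ of
degree $m$ with $h^0(D)\geq d\geq2$. In particular $m\geq1$. If $m\geq2g-1$,
then $h^0(D)=m-g+1$ by Riemann--Roch. If $m\leq2g-1$, then
$h^0(D)\leq\frac m2+1$ by Clifford's theorem \cite[III.1]{ACGH}. These bounds
allow $d=m+1$ only when $g=0$, and then $d\leq\dim\calM_{0,n}=n-3$.
\end{proof}

The classification rests on the following lemma. Recall that a meromorphic
quadratic differential is integrable near a point if and only if it has at most
a simple pole there.

\begin{lemma}\label{lem:pole}
Let $0\neq u\in V$, and let $f$ be a nonconstant meromorphic function with
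$fu\in V$. Let $\eta\in C$, and let $p\in X$ be a point where $\eta/u$ is
finite and nonzero. Then $p$ cannot be the only multiple pole of $\eta/f$.
\end{lemma}

\begin{proof}
Put $\kappa(\zeta)=\bar\zeta/|\zeta|$. For $\eps>0$ and $w\in\CC^*$, let
\[
k_\eps(w)=\frac1{2\pi}\int_0^{2\pi}
\frac{\kappa(e^{i\theta}w+\eps)-\kappa(e^{i\theta}w)}{\eps}\,d\theta .
\]
The circle $|\zeta|=|w|$ is symmetric under conjugation, so we may replace
$\kappa$ here by its real part. This real part is nondecreasing along
horizontal lines, with derivative $(\operatorname{Im}\zeta)^2/|\zeta|^3$.
Moreover $|\kappa(\zeta+\eps)-\kappa(\zeta)|\leq2\eps/|\zeta|$. Hence
\begin{equation}\label{eq:kernel}
0\leq k_\eps(w)\leq\frac2{|w|},\qquad
\lim_{\eps\to0}k_\eps(w)=\frac1{2|w|}.
\end{equation}
Apply \eqref{eq:orth} to the elements $(e^{i\theta}f+\eps)u$ and
$e^{i\theta}fu$ of $V$, subtract, and average over $\theta$. The result is
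\begin{equation}\label{eq:average}
\int_X\frac\eta u\,k_\eps(f)\,|u|=0 .
\end{equation}

Suppose that $\eta/f$ has at most simple poles away from $p$. Scale $\eta$ so
that $(\eta/u)(p)=1$, and choose an open neighborhood $U$ of $p$ on which
$\operatorname{Re}(\eta/u)\geq\frac12$. By \eqref{eq:kernel} and the real part
of \eqref{eq:average},
\[
\frac12\int_Uk_\eps(f)\,|u|\;\leq\;\int_{X\setminus U}k_\eps(f)\,|\eta|
\;\leq\;2\int_{X\setminus U}|\eta/f|\;<\;\infty .
\]
Letting $\eps\to0$, Fatou's lemma gives $\int_U|u/f|<\infty$. So $u/f$, and
with it $\eta/f$, has at most a simple pole at $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that $\mu$ has at most two zeros. If $M=\calM_{g,n}$, then $N$ has the
dimension of the whole bundle of quadratic differentials, so it is the
principal stratum $\calQ(-1^n,1^{4g-4+n})$. The conditions $4g-4+n\leq2$ and
$3g-3+n\geq2$ leave $(g,n)=(0,5),(0,6),(1,2)$. These give the three strata in
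the theorem.

Otherwise there is a nonzero $\eta\in C$. Choose $u\in N_X$ and, using
$d\geq2$, a nonconstant $f$ with $fu\in V$. By Proposition~\ref{prop:moving},
$\deg f\leq m\leq2$.

\smallskip
\emph{Suppose $\deg f=1$}, so that $X$ has genus zero. Let $p$ be a pole of
$u$. Then $f(p)$ is finite, because $fu\in Q(X)$, and $p$ is the only zero of
$f-f(p)$. If $\eta$ had a pole at $p$, then $\eta/u$ would be finite and
nonzero there, and $p$ would be the only multiple pole of $\eta/(f-f(p))$. This
contradicts Lemma~\ref{lem:pole}. So $\eta$ can have poles only at the marked
points that are not poles of $u$, and there are at most two of these. But a
nonzero element of $Q(X)$ has at least four poles in genus zero. This case
does not occur.

\smallskip
\emph{Suppose $\deg f=2$.} Then $\mu=(-1^n,1^2)$, so $n=6-4g$, and
\[
2\leq d<\dim\calM_{g,n}=3-g .
\]
Hence $g=0$, $n=6$ and $d=2$. Choose a coordinate $z$ in which the critical
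points of $f$ are $0$ and $\infty$. Then $f$ is a M\"obius function of $z^2$,
so $V$ has a basis of the form $v,z^2v$. Let $P$ be the monic polynomial with a
simple root at each finite marked point and no other roots. Whether or not
$\infty$ is marked,
\[
Q(X)=\{A(z)\,dz^2/P(z):A\text{ a polynomial of degree}\leq2\}.
\]
After scaling we therefore have $v=dz^2/P$, and $\eta=Av$ with $\deg A\leq2$.

If $A(0)\neq0$, then $0$ is the only multiple pole of $\eta/z^2$, contradicting
Lemma~\ref{lem:pole} for the pair $v,z^2v$. So $A(0)=0$. The same argument in
the coordinate $1/z$ shows that $A$ has no $z^2$ term. Thus we may take
$\eta=zv$. Now let $p\neq0$ be a root of $P$. If $-p$ were not a root, then $p$
would be the only multiple pole of
\[
\frac{\eta}{z^2-p^2}=\frac{z\,dz^2}{(z^2-p^2)P(z)},
\]
contradicting the lemma for the pair $v,(z^2-p^2)v$. The set of marked points
is therefore invariant under $z\mapsto-z$.

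The configurations $\{0,\infty,\pm a_1,\pm a_2\}$ form a one-dimensional family
in $\calM_{0,6}$, which does not contain the general point $X$ of the surface
$M$. So the marked points are $\pm a_1,\pm a_2,\pm a_3$, and every element of
$N_X$ has the form \eqref{eq:H}.

The locus $H$ is closed in the stratum, since it is the fixed locus of the
relabeling $(12)(34)(56)$ of the poles. By \eqref{eq:H}, taken modulo scaling
of $z$, it is irreducible with $\dim H=4$ and $\dim\pi(H)=2$. We have shown
that a dense subset of $N$ lies in the finitely many relabeled copies of $H$.
As $N$ is irreducible of dimension $4$, it is one of these copies.

\smallskip
Conversely, all four loci satisfy $\dim N=2\dim\pi(N)\geq4$. A connected
stratum contains a dense $\GL^+(2,\RR)$-orbit \cite{Masur,Veech}. This applies
to the three principal strata, and $H$ inherits a dense orbit as the image of
$\calQ(-1^5,1)$ under the equivariant pullback map. So all four are totally
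geodesic orbit closures. Being principal strata or a locus of covers, they are
not primitive.
\end{proof}

\begin{remark}\label{rem:H}
The locus $H$ is lost in the last inequality of the proof of
\cite[Thm.~1.4]{Ben}. There a degree $\delta$ cover of a differential in
$\calQ(-1^5,1)$, lying in $\calQ(-1^{a+5},1,a)$, is estimated to have at least
$3\delta$ poles. This number is then compared with $5$ rather than with $a+5$.
For $H$ we have $a=1$ and $\delta=2$, so $a+5=3\delta$.
\end{remark}

\end{document}
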